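\documentclass{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fr}{{\rm Fr}}

\begin{document}

\title[Prime end rotation numbers and the exchange of two points]
{Prime end rotation numbers and the exchange of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37E30, secondary 37E45.}
\keywords{continuum, rotation set, prime end rotation number, half turn}

\begin{abstract}
Consider a homeomorphism of the closed annulus, isotopic to the identity,
with an invariant continuum $X$ that divides the annulus into an upper and
a lower domain. By a theorem of Matsumoto, the prime end rotation numbers
of both domains lie in the rotation set of $X$. We give a short proof.
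If the theorem failed, two points could trade places by a half turn which
is clockwise in the coordinates of the annulus and counterclockwise in
those of the prime end compactification.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=S^1\times[-1,1]$, where $S^1=\R/\Z$, and let $f:A\to A$ be a
homeomorphism isotopic to the identity. We are given a partition
$A=U_-\cup X\cup U_+$ into $f$-invariant sets, in which $X$ is a continuum
and $U_\pm$ is open, connected, and contains
$\partial_\pm A=S^1\times\{\pm1\}$. Write
$$
\pi:\tilde A=\R\times[-1,1]\to A,\qquad
T(\xi,\eta)=(\xi+1,\eta),\qquad p(\xi,\eta)=\xi
$$
for the universal covering, the deck translation and the horizontal
coordinate, and choose a lift $\tilde f$ of $f$. The displacement
$p\circ\tilde f-p$ descends to a continuous function on $A$. For a nonempty
compact invariant set $Y\subset A$, the {\em rotation set} $\tilde\rho(Y)$
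consists of the integrals $\mu(p\circ\tilde f-p)$ over the $f$-invariant
probability measures $\mu$ supported on $Y$. It is a compact interval. The
attractors of G. D. Birkhoff \cite{B} show that $\tilde\rho(X)$ need not be
a single point.

A second way to measure rotation comes from the prime end compactification
$\hat U_\pm=U_\pm\cup\partial_\infty U_\pm$. We use the following standard
facts about it, and no others (see \cite{E,M}, or Section 3 of \cite{H2}).
\begin{itemize}
\item[(P1)] $\hat U_\pm$ is a closed annulus with boundary circles
$\partial_\pm A$ and $\partial_\infty U_\pm$.
\item[(P2)] $f|_{U_\pm}$ extends to a homeomorphism of $\hat U_\pm$.
\item[(P3)] A half-open arc in $U_\pm$ which converges in $A$ to a point of
$X$ converges in $\hat U_\pm$ to a point of $\partial_\infty U_\pm$.
\end{itemize}
The universal cover of $\hat U_\pm$ is obtained by adding a line of prime
ends to $\pi^{-1}(U_\pm)$, and both $\tilde f$ and $T$ extend to this line.
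The translation number of $\tilde f$ on it, with $T$ as the unit
translation, is the {\em prime end rotation number} $\check\rho_\pm$.

Our aim is a short proof of the following theorem of S. Matsumoto
\cite{Ma}. Here $\Fr(U_\pm)\subset X$ denotes the frontier of $U_\pm$ in
$A$.

\begin{Theorem}\label{main}
The number $\check\rho_\pm$ lies in $\tilde\rho(\Fr(U_\pm))$, and hence in
$\tilde\rho(X)$.
\end{Theorem}

The case $X=\Fr(U_-)=\Fr(U_+)$ is due to M. Barge and R. M. Gillette
\cite{BG}, and the area preserving case to J. Franks and P. Le Calvez
\cite{FL}. Matsumoto obtained $\check\rho_\pm\in\tilde\rho(X)$ in general
by applying Le Calvez's equivariant foliation theorem \cite{L} on a torus
and examining each type of foliation. L. Hern\'andez-Corbato \cite{H1}
found an elementary proof. It has three cases, according to the shape of a
fundamental domain in $\pi^{-1}(U_+)$, and in the last one it analyses the
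oscillation of that domain and builds an invariant family of crosscuts. In
\cite{H2} he developed a relative winding number for arcs and prime ends,
and proved stronger results on the half orbits of accessible points. These
also give the theorem, including its refinement to the frontier; see too
Section 3 of \cite{PT}.

The proof below has no case distinction, does not modify $f$, and needs no
information on the shape of $U_\pm$. It computes one angle, attached to
three consecutive points of an orbit, in two systems of coordinates. Several
ingredients are borrowed. The passage to the maps $T^{-k}\tilde f^n$, the
averaging of Dirac masses, and the comparison of two horizontal coordinates
are in \cite{Ma}, and the vertical segment $\gamma$ is used in \cite{H1}.
Following the direction of the displacement vector is an old device in
prime end theory; see \cite{CL} and Lemma 2.3 of \cite{Ma}. The step which
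appears to be new is the exchange of two points constructed in
Lemma \ref{key}.

\section{Proof}

We begin with the topological tool. Identify $(\xi,\eta)$ with
$\xi+i\eta\in\C$, and measure angles in full turns. An {\em exchange} in a
set $V\subset\C$ is a pair of paths $a,b:[0,1]\to V$ such that
$$
a(t)\neq b(t)\ \text{ for all }t,\qquad a(1)=b(0),\qquad b(1)=a(0).
$$
Its {\em angle} $\theta(a,b)$ is the net change of a continuous argument of
$b(t)-a(t)$. This vector ends opposite to where it starts, so
$\theta(a,b)\in\frac12+\Z$. The next lemma is a form of the classical fact
that the twisting of a two-strand braid does not depend on the oriented
chart.

\begin{lemma}\label{angle}
Let $\psi:V\to W$ be a homeomorphism between subsets of $\C$. Suppose that
$W$ is convex and that $\psi^{-1}$ is the identity on a neighbourhood in
$W$ of some point $c$. Then $\theta(\psi a,\psi b)=\theta(a,b)$ for every
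exchange $(a,b)$ in $V$.
\end{lemma}

{\sc Proof:}
For $0<s\leq1$, the homothety $h_s(w)=c+s(w-c)$ maps $W$ injectively into
itself. So $(\psi^{-1}h_s\psi a,\ \psi^{-1}h_s\psi b)$ is a continuous
family of exchanges. Its angle is continuous in $s$ with values in
$\frac12+\Z$, hence constant. For $s=1$ it equals $\theta(a,b)$. For small
$s$ it equals $\theta(h_s\psi a,h_s\psi b)=\theta(\psi a,\psi b)$.
\qed
\smallskip

We apply this to $V=\pi^{-1}(U_+)$ and $W=\R\times(0,1]$, with $\psi$ a
prime end chart chosen so that one particular segment stays vertical. Since
$X$ separates the boundary circles of $A$, the set $\pi^{-1}(X)$ meets the
line $p=0$. Let $(0,\eta_0)$ be its highest point on that line, and put
$$
\gamma=\{0\}\times(\eta_0,1]\subset V.
$$

By (P1) and (P3), the closure of $\pi(\gamma)$ in $\hat U_+$ is a simple
arc which joins the two boundary circles and meets them only at its ends.
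By the Schoenflies theorem there is therefore a homeomorphism
$$
\Psi:\hat U_+\to S^1\times[0,1]
$$
which is the identity near $\partial_+A$ and takes $\pi(\gamma)$ onto
$\{0\}\times(0,1]$. (Define $\Psi$ to be the identity on a thin collar
$S^1\times[1-\delta,1]\subset U_+$. The remaining closed annulus, cut open
along the arc, is a disc. Map it onto the rectangle
$[0,1]\times[0,1-\delta]$, by the identity on the top side and in the same
way on the two copies of the arc.)

Let $\psi:V\to W$ be the lift of $\Psi|_{U_+}$ which is the identity near
$\R\times\{1\}$. It commutes with $T$, it satisfies the hypothesis of
Lemma \ref{angle} with $c=(0,1)$, and $\psi(\gamma)=\{0\}\times(0,1]$.

\begin{lemma}\label{key}
Let $F=T^{-k}\tilde f^n$, where $n\geq1$ and $k\in\Z$. If $p\circ F>p$ on
$\pi^{-1}(\Fr(U_+))$, then $n\check\rho_+\geq k$.
\end{lemma}

{\sc Proof:}
By (P2), $\psi F\psi^{-1}$ extends to a homeomorphism $G$ of
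$\R\times[0,1]$ commuting with $T$. Its translation number on
$\R\times\{0\}$ is $n\check\rho_+-k$. Suppose that this number is negative,
so that $p\circ G<p$ on $\R\times\{0\}$. For small $\varepsilon>0$, every
point $w$ of the path connected set
$N=\psi^{-1}(\R\times(0,\varepsilon))$ then satisfies
\begin{equation}\label{opp}
p(Fw-w)>0\qquad\text{and}\qquad p(\psi Fw-\psi w)<0.
\end{equation}
The second inequality follows from the continuity and periodicity of
$p\circ G-p$. For the first, the points of $U_+\cup\Fr(U_+)$ where
$p\circ F-p\leq0$ form a compact set. By hypothesis this set lies in $U_+$,
so its image under $\Psi$ stays away from $S^1\times\{0\}$.

Since $G^{-1}$ preserves $\R\times\{0\}$, we can take $z\in\gamma$ with
$\psi z$ so close to $(0,0)$ that both $z$ and $F^{-1}z$ are in $N$. Let
$J\subset\gamma$ be the closed segment from $z$ up to $(0,1)$, and let
$R=\{0\}\times[0,\infty)$ be the upward ray. Its image $\psi(J)$ is the
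vertical segment from $\psi z$ up to $(0,1)$. Thus $V\setminus J$ is path
connected, because $W\setminus\psi(J)$ is, and
\begin{equation}\label{slit}
w-z\notin R\quad\text{and}\quad\psi w-\psi z\notin R
\qquad\text{for all }w\in V\setminus J.
\end{equation}
By \eqref{opp} we have $p(F^{-1}z)<p(z)<p(Fz)$, so $F^{-1}z$ and $Fz$
belong to $V\setminus J$.

Now move a pair of points $(a,b)$ in two stages:
$$
(F^{-1}z,\ z)\ \longrightarrow\ (z,\ Fz)\ \longrightarrow\ (z,\ F^{-1}z).
$$
In the first stage $a$ runs from $F^{-1}z$ to $z$ inside $N$, and $b=Fa$.
In the second $a$ rests at $z$, while $b$ runs from $Fz$ to $F^{-1}z$
inside $V\setminus J$. Neither $b-a$ nor $\psi b-\psi a$ ever lies in $R$,
by \eqref{opp} in the first stage and by \eqref{slit} in the second. In
particular $a\neq b$ throughout, and $(a,b)$ is an exchange in $V$.

On $\C\setminus R$ there is a continuous argument with values in
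$(-\frac34,\frac14)$. It exceeds $-\frac14$ on the right half plane and is
less than $-\frac14$ on the left half plane. By \eqref{opp}, $b-a$ starts
in the right half plane and $\psi b-\psi a$ in the left one, and each of
them ends opposite to where it starts. Hence
$$
\theta(a,b)=-\tfrac12,\qquad\theta(\psi a,\psi b)=+\tfrac12,
$$
which contradicts Lemma \ref{angle}.
\qed
\smallskip

{\sc Proof of Theorem \ref{main}:}
Put $Y=\Fr(U_+)$, a nonempty compact invariant set. For $n\geq1$, let $m_n$
be the minimum of $p\circ\tilde f^n-p$ on $Y$, attained at $x_n$. Lemma
\ref{key} applies to the integer $k$ with $m_n-1\leq k<m_n$, and gives
$m_n\leq n\check\rho_++1$. So the probability measures
$\mu_n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x_n)}$ satisfy
$$
\mu_n(p\circ\tilde f-p)=\frac{m_n}{n}\leq\check\rho_++\frac1n.
$$
Any weak limit point of the $\mu_n$ is invariant and supported on $Y$.
Therefore $\min\tilde\rho(Y)\leq\check\rho_+$.

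Conjugation by $(\xi,\eta)\mapsto(-\xi,\eta)$ changes the sign of both
$\tilde\rho(Y)$ and $\check\rho_+$, so also
$\check\rho_+\leq\max\tilde\rho(Y)$. As $\tilde\rho(Y)$ is an interval, it
contains $\check\rho_+$. Conjugation by $(\xi,\eta)\mapsto(\xi,-\eta)$
gives the statement for $\check\rho_-$.
\qed

\end{document}
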